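\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{Maximal ideals in reduced twisted C*-crossed products
beyond C*-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

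\begin{document}
\maketitle

\begin{abstract}
We determine the discrete groups $G$ such that, for every twisted action of $G$
on a unital C$^*$-algebra $A$, intersection with $A$ is a bijection from the
maximal ideals of the reduced crossed product onto the maximal invariant ideals
of $A$. They are the groups for which $C_r^*(G)$ has exactly one maximal ideal,
and they include infinite amenable groups. We also construct a simple twisted
group C$^*$-algebra with more than one tracial state.
\end{abstract}

\section{Introduction}

Let $\Sigma=(A,G,\alpha,\sigma)$ consist of a twisted action of a discrete group
$G$ on a unital C$^*$-algebra $A$, and let $C_r^*(\Sigma)$ be its reduced crossed
product. Building on work of P.~de la Harpe and G.~Skandalis \cite{dHS},
E.~B\'edos and R.~Conti \cite{BC} proved that the maximal
ideals\footnote{Ideals are closed and two-sided throughout.} of $C_r^*(\Sigma)$
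are exactly the ideals $\langle J\rangle$ generated by the maximal invariant
ideals $J$ of $A$, provided $\Sigma$ is exact and has an averaging property
called (DP). They verified (DP) for PH groups and for groups with property
$(P_{\rm com})$.

After the Furstenberg boundary entered the subject \cite{KK,BKKO}, R.~S.~Bryder
and M.~Kennedy \cite{BK} obtained such a bijection for every C$^*$-simple group,
that is, whenever $C_r^*(G)$ is simple. They also removed exactness, by replacing
$\langle J\rangle$ with the kernel $\tilde J$ of
$C_r^*(\Sigma)\to C_r^*(\Sigma/J)$. For general groups, but without coefficients,
K.~A.~Brix, C.~Bruce, K.~Li and E.~Scarparo \cite{BBLS} showed that the maximal
ideals of $C_r^*(G)$ are induced from stabilizers of the Furstenberg boundary.
They deduced that $C_r^*(T)$ has a unique maximal ideal, where $T$ is Thompson's
group.

Taking $A=\CC$ shows that C$^*$-simplicity is needed for the formula
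$J\mapsto\tilde J$. It turns out not to be needed for the correspondence itself.
In both \cite{BC} and \cite{BK} the inverse bijection is $M\mapsto M\cap A$, and
this map is defined and surjective for every group. We prove that \emph{it is
bijective for all twisted actions of $G$ if and only if $C_r^*(G)$ has exactly one
maximal ideal} (Corollary \ref{main}). The class $\LL$ of these groups is
strictly larger than the class of C$^*$-simple groups.

This is a special case of Theorem \ref{transfer}, which applies to all discrete
groups and implies that the correspondence holds for $\Sigma$ as soon as it holds
for the untwisted action on some invariant unital subalgebra of the center of
$A$. No exactness, separability or countability is assumed. The proofs in
\cite{BC,BK} use averaging, or freeness of the boundary action, to show that
maximal ideals are invariant under the expectation onto $A$. That conclusion is
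false in our setting. Instead we compare two maximal ideals directly, by letting
$G$ act on a Hilbert space of intertwiners between the corresponding
representations of $A$.

We also settle whether (DP) is necessary in the theorem of B\'edos and Conti.
Property (DP) is equivalent to the conjunction of its consequences for maximal
ideals and for tracial states (Proposition \ref{DP}). The first consequence does
not imply the second, even for $A=\CC$: there is a locally finite group with a
simple twisted group C$^*$-algebra having several tracial states (Theorem
\ref{traces}). This group is constructed in Section \ref{exa}. There we also
show that $\LL$ contains the infinite alternating group, and a group with trivial
amenable radical which is not C$^*$-simple. Section \ref{proof} contains the
proof of Theorem \ref{transfer}.

Representations are unital, or unitary, and act on nonzero Hilbert spaces. A
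unitary representation of $G$ is \emph{tempered} if it extends to $C_r^*(G)$. We
write $\ev_y$ for evaluation at a point $y$, and $\M(D)$ for the set of maximal
ideals of a unital C$^*$-algebra $D$.

\section{Preliminaries}

Our conventions for a twisted unital discrete system $\Sigma=(A,G,\alpha,\sigma)$
are those of \cite[Section 2]{BC}. The algebra $B=C_r^*(\Sigma)$ is generated by
$A$ and unitaries $\lambda(g)$ with
\[
\lambda(g)a\lambda(g)^*=\alpha_g(a),\qquad
\lambda(g)\lambda(h)=\sigma(g,h)\lambda(gh),
\]
where each $\sigma(g,h)$ is a unitary of $A$. It carries a faithful equivariant
conditional expectation $E:B\to A$ which kills $A\lambda(g)$ for $g\neq e$. For a
subgroup $H$, the closed span $B_H$ of the sets $A\lambda(h)$, $h\in H$, is the
reduced crossed product of the restricted system. Compressing the regular
representation gives a conditional expectation $E_H:B\to B_H$ which kills
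$A\lambda(g)$ for $g\notin H$. Each $\chi\in\mathrm{Hom}(G,\TT)$ defines an
automorphism $\beta_\chi$ of $B$ by $\beta_\chi(a\lambda(g))=\chi(g)a\lambda(g)$.

Let $\MI(A)$ be the set of maximal invariant ideals of $A$. The system is
\emph{minimal} if $\{0\}\in\MI(A)$. For an invariant ideal $J$, with quotient
system $\Sigma/J$, the two ideals of $B$ mentioned above satisfy
\[
\langle J\rangle\ \subset\ \tilde J
=\{b\in B\mid E(b\lambda(g)^*)\in J\ \text{for all }g\in G\}.
\]
One calls $\Sigma$ \emph{exact} if they always coincide. This is the case when
$G$ is exact \cite{Ex}, and in particular when $G$ is amenable.

\begin{lemma}\label{comax}
Let $I$ be an ideal of $B$ and $K$ an invariant ideal of $A$. If
$I+\langle K\rangle=B$, then $(I\cap A)+K=A$.
\end{lemma}

\begin{proof}
Write $1=b+c$ with $b\in I$ and $c\in\langle K\rangle$, and let $(e_i)$ be an
approximate unit of $K$. Since $\langle K\rangle$ is the closed span of the sets
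$K\lambda(g)$, we have $(1-e_i)c\to0$. So $1-e_i\to0$ in $B/I$, and hence in its
subalgebra $A/(I\cap A)$. Thus $(I\cap A)+K$ contains an invertible element.
\end{proof}

By a \emph{central subalgebra} we mean an invariant C$^*$-subalgebra $Z=C(Y)$ of
the center of $A$ containing $1$. The restriction of $\alpha$ to $Z$ is an
ordinary action, and $Z\rtimes_rG$ always denotes the \emph{untwisted} reduced
crossed product. We do not assume that $\sigma$ takes values in $Z$.

\begin{lemma}\label{center}
If $\Sigma$ is minimal and $Z=C(Y)$ is a central subalgebra, then $Y$ is a
minimal $G$-space.
\end{lemma}

\begin{proof}
If $K$ is a nonzero invariant ideal of $Z$, the closed span of $KA$ is a nonzero
invariant ideal of $A$, so it contains $1$. An approximate unit of $K$ therefore
converges to $1$ in norm, and $K=Z$.
\end{proof}

Let $Y$ be a minimal compact $G$-space. Let $C(X)\supset C(Y)$ be the
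$G$-injective envelope \cite{Ham}, and $p:X\to Y$ the associated equivariant map.
When $Y$ is a point, $X$ is the Furstenberg boundary $\partial_FG$ \cite{KK}. We
need three known properties of $X$ (see \cite{BKKO,Kaw,Nag}).
\begin{itemize}
\item[(B1)] Every stabilizer $G_x$, $x\in X$, is amenable.
\item[(B2)] Every set $\Fix(g)=\{x\in X\mid gx=x\}$ is clopen.
\item[(B3)] If $\mu$ is a probability measure carried by one fiber of $p$, and
$x\in X$, then $g_j\mu\to\delta_x$ for some net $(g_j)$ in $G$.
\end{itemize}
We recall the reasons. Injectivity gives an equivariant unital positive map
$\ell^\infty(G)\to C(X)$, and composing it with $\ev_x$ gives a $G_x$-invariant
mean. Next, $X$ is extremally disconnected, so (B2) is Frol\'ik's theorem
\cite{Fro}. Finally, the equivariant map $C(X)\to\ell^\infty(G)$,
$f\mapsto((g\mu)(f))_g$, is an injective $*$-homomorphism on $C(Y)$. It is
isometric because the envelope is an essential extension. So the convex hull of
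$G\mu$ is dense in the probability measures on $X$, and (B3) follows from
Milman's converse to the Krein--Milman theorem.

For the rest of this section, $Z=C(Y)$ is a central subalgebra with $Y$ minimal.
We fix $x\in X$ and put $y=p(x)$ and $H=G_x$. Let $S_y$ be the set of states on
$B$ which restrict to $\ev_y$ on $Z$. A proper ideal of $B$ meets $Z$ trivially,
so it is annihilated by some member of $S_y$. The next lemma develops an
argument from \cite[Sections 2 and 3]{BK}; the additional point is (d).

\begin{lemma}\label{contract}
For $\varphi_1,\varphi_2\in S_y$ there are $\psi_1,\psi_2\in S_y$ such that
\begin{itemize}
\item[\rm(a)] $\psi_i=\psi_i\circ E_H$;
\item[\rm(b)] $\psi_i$ annihilates every ideal of $B$ that $\varphi_i$ annihilates;
\item[\rm(c)] if $\varphi_1=\varphi_2$ on $A$, then $\psi_1=\psi_2$ on $A$;
\item[\rm(d)] if $\varphi_1=\varphi_2$ on $B_H$, then $\psi_1=\psi_2$ on $B$.
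\end{itemize}
\end{lemma}

\begin{proof}
Let $A_1$ be the quotient of $A\otimes C(X)$ by the ideal generated by the
elements $f\otimes1-1\otimes(f\circ p)$, $f\in Z$. An irreducible representation
$\rho$ of $A$ restricts to some $\ev_{y'}$ on $Z$, and $\rho\otimes\ev_{x'}$
factors through $A_1$ if $p(x')=y'$. Hence $A$ embeds in $A_1$. The diagonal
twisted action descends to $A_1$, and its reduced crossed product $D$ contains
$B$.

Extend $\varphi_i$ to a state $\Phi_i$ on $D$. The measure $\mu_i$ which $\Phi_i$
induces on $X$ is carried by $p^{-1}(y)$. Apply (B3) to
$\frac13(\mu_1+\mu_2+\delta_x)$. Since $\delta_x$ is an extreme point, the
resulting net satisfies
\[
g_j\mu_1\to\delta_x,\qquad g_j\mu_2\to\delta_x,\qquad g_jx\to x.
\]
After passing to a subnet, the states
$\Phi_i(\lambda(g_j)^*\,\cdot\,\lambda(g_j))$ converge weak$^*$ to states
$\Psi_i$ which equal $\ev_x$ on $C(X)$. Their restrictions $\psi_i$ to $B$ lie in
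$S_y$ and satisfy (b) and (c).

Let $g\notin H$, and choose $f\in C(X)$ with $f(x)=1$ and $f(g^{-1}x)=0$. As
$C(X)$ lies in the multiplicative domain of $\Psi_i$, for $a\in A$ we get
\[
\Psi_i(a\lambda(g))=\Psi_i(a\lambda(g)f)=\Psi_i((g\cdot f)\,a\lambda(g))=0.
\]
This proves (a). If $h\in H$, then $\Fix(h)$ is a neighborhood of $x$ by (B2). So
eventually $g_j^{-1}hg_j\in H$, and then
$\lambda(g_j)^*a\lambda(h)\lambda(g_j)\in B_H$. Under the hypothesis of (d) we
thus have $\psi_1=\psi_2$ on $B_H$, and (a) gives equality on $B$.
\end{proof}

Now put $C=Z\rtimes_rG$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] A covariant representation $(\pi,U)$ of $(Z,G)$ extends to $C$ if it
has a cyclic unit vector $\zeta$ with $\langle\pi(f)U_g\zeta,\zeta\rangle=0$ for
all $f\in Z$ and $g\notin H$.
\end{itemize}
Indeed, $\zeta$ defines a state $\omega$ on $Z\rtimes_rH$ because $H$ is amenable,
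and $(\pi,U)$ is the GNS representation of $\omega\circ E_H$.

Call a state $\varepsilon$ on $C$ an \emph{$x$-state} if $\varepsilon|_Z=\ev_y$
and $\varepsilon(\lambda(h))=1$ for all $h\in H$. Parts (i) and (ii) below are
essentially due to T.~Kawabe \cite{Kaw}.

\begin{lemma}\label{xstate}
\begin{itemize}
\item[\rm(i)] Some maximal ideal of $C$ is annihilated by an $x$-state.
\item[\rm(ii)] If $C$ is simple, then $H=\{e\}$.
\item[\rm(iii)] $C$ has a unique maximal ideal if and only if each proper ideal
of $C$ is annihilated by an $x$-state.
\item[\rm(iv)] The kernel of a representation $\rho$ of $C$ is annihilated by an
$x$-state if and only if there is a net of unit vectors $\zeta_l$ such that
\[
\|\rho(\lambda(h))\zeta_l-\zeta_l\|\to0,\qquad
\|\rho(f)\zeta_l-f(y)\zeta_l\|\to0\qquad(h\in H,\ f\in Z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $C(X)$ act on $\ell^2(Gx)$ by multiplication and $G$ by translation. By
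$(*)$ this yields a representation $\Pi$ of $C$. Choose a maximal ideal
$M\supset\ker\Pi$ and a state $\varphi$ on $C$ with $\varphi(M)=0$ and
$\varphi|_Z=\ev_y$. Then $\varphi=\Phi\circ\Pi$ for a state $\Phi$ on
$\B(\ell^2(Gx))$, and $\Phi$ induces on $X$ a measure carried by $p^{-1}(y)$. By
(B3), some weak$^*$ limit $\Psi$ of $G$-conjugates of $\Phi$ equals $\ev_x$ on
$C(X)$. The state $\varepsilon=\Psi\circ\Pi$ annihilates $M$ and equals $\ev_y$
on $Z$. For $h\in H$, the projection $q=1_{\Fix(h)}\in C(X)$ satisfies
$\Psi(q)=1$ and $\Pi(\lambda(h))q=q$. Hence $\varepsilon(\lambda(h))=1$.

(ii) Here $M=\{0\}$, so we may take $\varphi=\ev_y\circ E$ in the proof of (i).
Then $\varepsilon(\lambda(g))=0$ for all $g\neq e$, which forces $H=\{e\}$.

(iii) Necessity follows from (i). For sufficiency, note that any two $x$-states
agree on $Z\rtimes_rH$, since $Z$ and $\lambda(H)$ lie in their multiplicative
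domains. By Lemma \ref{contract}(b),(d), applied to $C$, any two maximal ideals
are then annihilated by a common state, and so they coincide.

(iv) Given the net, take a cluster point of the vector states. Conversely, an
$x$-state vanishes on every finite sum $d$ of elements of the forms
$|\lambda(h)-1|^2$ and $|f-f(y)|^2$. If it annihilates $\ker\rho$, then no such
$\rho(d)$ is invertible, so $\langle\rho(d)\zeta,\zeta\rangle$ takes arbitrarily
small values on unit vectors.
\end{proof}

\section{Maximal ideals and the restriction map}

We begin with what is true without any hypothesis. Both $\M(B)$ and $\MI(A)$
carry their hull-kernel topologies.

\begin{proposition}\label{general}
For every $\Sigma$, the map $M\mapsto M\cap A$ is a continuous closed surjection
from $\M(B)$ onto $\MI(A)$. If $M\in\M(B)$ and $J=M\cap A$, then
$\tilde J\subset M$.
\end{proposition}

\begin{proof}
Let $M\in\M(B)$ and $J=M\cap A$. If an invariant ideal $K$ strictly contains $J$,
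then $M+\langle K\rangle=B$, so $K=A$ by Lemma \ref{comax}. Thus $J\in\MI(A)$.
The preimage of the hull of an invariant ideal $K$ is the hull of
$\langle K\rangle$, which gives continuity. If $I$ is an ideal of $B$ and
$J'\in\MI(A)$ contains $I\cap A$, then $I+\langle J'\rangle$ is proper by Lemma
\ref{comax}, so it lies in a maximal ideal. The hull of $I$ is therefore mapped
onto the hull of $I\cap A$. Hence the map is closed, and $I=\{0\}$ gives
surjectivity.

Lemma \ref{contract} with $Z=\CC$ provides an amenable subgroup $H$ and a state
$\psi=\psi\circ E_H$ annihilating $M$. For $b\in\tilde J$, the Fourier
coefficients of $E_H(b)$ lie in $J$. As $H$ is exact, $E_H(b)$ belongs to the
ideal of $B_H$ generated by $J$, and so to $M$. Hence $\psi$ annihilates
$M+\tilde J$, and maximality gives $\tilde J\subset M$.
\end{proof}

\begin{definition}
We say that $\Sigma$ has \emph{property} (MC), for ``maximal ideal
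correspondence'', if the map in Proposition \ref{general} is injective, and hence
a homeomorphism. We let $\LL$ be the class of discrete groups $G$ such that
$C_r^*(G)$ has exactly one maximal ideal.
\end{definition}

Let us compare this with the hypothesis used in \cite{BC}. For $b\in B$, let
$\mathcal D(b)$ be the norm closed convex hull of the unitary orbit of $b$.
Property (DP) asks that $0\in\mathcal D(b)$ for all self-adjoint $b\in\ker E$.
R.~Archbold, L.~Robert and A.~Tikuisis \cite[Section 4]{ART} proved that, in any
unital C$^*$-algebra, $0\in\mathcal D(b)$ if and only if all tracial states vanish
at $b$ and no element $\mathrm{Re}(wb)$, $w\in\CC$, becomes negative and
invertible in a nonzero quotient. Their theorem yields the following
description of (DP), which also answers the question in \cite[Remark 3.2]{BC}.

\begin{proposition}\label{DP}
The following are equivalent, and they imply {\rm(MC)}.
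\begin{itemize}
\item[\rm(a)] $\Sigma$ has property {\rm(DP)}.
\item[\rm(b)] Every maximal ideal of $B$ has the form $\tilde J$, and every
tracial state $\tau$ on $B$ satisfies $\tau=\tau\circ E$.
\item[\rm(c)] $0\in\mathcal D(b)$ for every $b\in\ker E$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (a). The assertion on tracial states is \cite[Proposition 3.4]{BC}. By
\cite[Lemma 2.1 and Proposition 3.5]{BC}, every proper ideal lies in a proper
ideal of the form $\tilde J$. So (b) holds.

Assume (b) and let $E(b)=0$. All tracial states vanish at $b$. Every nonzero
quotient of $B$ maps onto some $C_r^*(\Sigma/J)$, so it has a state which factors
through the expectation onto $A/J$. This state vanishes on the image of each
$\mathrm{Re}(wb)$, and the quoted theorem gives (c). Clearly (c) implies (a).
Finally, (b) implies (MC) because $\tilde J\cap A=J$.
\end{proof}

Our main theorem does not involve averaging. Its proof is postponed to Section
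\ref{proof}. Characters act on ideals through the automorphisms $\beta_\chi$.

\begin{theorem}\label{transfer}
Let $\Sigma$ be any twisted unital discrete system, let $J\in\MI(A)$, and let $Z$
be a central subalgebra of $A/J$.
\begin{itemize}
\item[\rm(i)] If $Z\rtimes_rG$ has exactly one maximal ideal, then exactly one
maximal ideal of $C_r^*(\Sigma)$ contains $J$.
\item[\rm(ii)] More generally, if a subgroup $\Lambda$ of $\mathrm{Hom}(G,\TT)$
acts transitively on $\M(Z\rtimes_rG)$, then it acts transitively on the set of
maximal ideals of $C_r^*(\Sigma)$ containing $J$.
\item[\rm(iii)] If $Z\rtimes_rG$ is simple, then the maximal ideal in {\rm(i)} is
$\tilde J$.
\end{itemize}
\end{theorem}

Part (iii) with $Z=\CC$ is the theorem of Bryder and Kennedy; for commutative
untwisted systems see also \cite{AU}. At the opposite end, (ii) contains the
classical fact that for abelian $G$ the maximal ideals over $J$ form one orbit of
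the dual action.

\begin{corollary}\label{central}
If $A$ has a central subalgebra $Z$ such that $(Z,G,\alpha,1)$ has property
{\rm(MC)}, then $\Sigma$ has property {\rm(MC)}.
\end{corollary}

\begin{proof}
Let $J\in\MI(A)$ and $Z_J=Z/(Z\cap J)\subset A/J$. By Lemma \ref{center},
$Z\cap J\in\MI(Z)$. The maximal ideals of $Z_J\rtimes_rG$ pull back to maximal
ideals of $Z\rtimes_rG$ containing $Z\cap J$, so there is only one. Apply Theorem
\ref{transfer}(i).
\end{proof}

We can now give the exact range of each form of the correspondence.

\begin{corollary}\label{main}
Let $G$ be a discrete group, and let $\Sigma$ range over all twisted unital
systems with acting group $G$.
\begin{itemize}
\item[\rm(i)] The map $M\mapsto M\cap A$ is a homeomorphism from
$\M(C_r^*(\Sigma))$ onto $\MI(A)$ for every $\Sigma$ if and only if $G\in\LL$.
\item[\rm(ii)] It is a homeomorphism with inverse $J\mapsto\tilde J$ for every
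$\Sigma$ if and only if $G$ is C$^*$-simple {\rm\cite{BK}}.
\item[\rm(iii)] It is a homeomorphism with inverse $J\mapsto\langle J\rangle$ for
every $\Sigma$ if and only if $G$ is C$^*$-simple and exact.
\end{itemize}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{transfer} with $Z=\CC$, together with
\cite{Ex} for (iii). The trivial action on $\CC$ gives necessity, except for
exactness in (iii). For that, let $G$ act trivially on $A=\B(\ell^2)$, and let
$J$ be the ideal of compact operators. The equality $\langle J\rangle=\tilde J$
says that the Calkin extension stays exact after taking the minimal tensor
product with $C_r^*(G)$. By E.~Kirchberg's theorem \cite{Kir}, this implies that
$C_r^*(G)$ is exact.
\end{proof}

The next result helps to recognize members of $\LL$. Its first part is close to
the results of \cite{BBLS}.

\begin{proposition}\label{class}
\begin{itemize}
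\item[\rm(i)] Let $x\in\partial_FG$. Then $G\in\LL$ if and only if every tempered
representation of $G$ has almost $G_x$-invariant vectors. In particular, an
amenable group lies in $\LL$ if and only if all its unitary representations have
almost invariant vectors.
\item[\rm(ii)] $\LL$ is closed under extensions and directed unions, and hence
under direct sums.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is Lemma \ref{xstate}(iii),(iv) for $Z=\CC$; for amenable $G$ the
boundary is a point.

Suppose that $N$ and $G/N$ lie in $\LL$. By \cite[Theorem 2.1]{Bed}, $C_r^*(G)$
is a reduced twisted crossed product of $C_r^*(N)$ by $G/N$. The maximal ideal of
$C_r^*(N)$ is invariant and contains all proper ideals, so it is the only maximal
invariant ideal. Corollary \ref{main}(i) gives $G\in\LL$.

Let $G$ be a directed union of subgroups $G_k\in\LL$, and let $I_1,I_2$ be ideals
with sum $C_r^*(G)$. Since $\bigcup_k(I_i\cap C_r^*(G_k))$ is dense in $I_i$, for
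some $k$ the two ideals $I_i\cap C_r^*(G_k)$ have sum $C_r^*(G_k)$. One of them
must then contain $1$. So $C_r^*(G)$ cannot have two distinct maximal ideals.
\end{proof}

It is enough that suitable stabilizers lie in $\LL$. For the role of C$^*$-simple
stabilizers in the simplicity of $C(Y)\rtimes_rG$, see \cite{BrK} and the
references there.

\begin{corollary}\label{stab}
Let $G$ be arbitrary and let $C(Y)$ be a central subalgebra of $A$. If every
minimal closed invariant subset of $Y$ contains a point whose stabilizer lies in
$\LL$, then $\Sigma$ has property {\rm(MC)}.
\end{corollary}

\begin{proof}
By Lemma \ref{center} and Theorem \ref{transfer}(i), it suffices to show that
$C=C(Y)\rtimes_rG$ has a unique maximal ideal when $Y$ is minimal and
$K=G_y\in\LL$. We first use an argument of A.~Le Boudec and N.~Matte Bon
\cite{LBMB}. Consider the pairs $(x,\nu)$, where $x\in p^{-1}(y)$ and $\nu$ is a
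probability measure on $\partial_FK$ invariant under $G_x\subset K$. They form a
$K$-invariant set, which is nonempty by (B1) and compact by (B2). As
$\partial_FK$ is strongly proximal, this set contains a pair $(x,\delta_z)$. Thus
$G_x\subset K_z$.

Let $I$ be a proper ideal of $C$. Take a state which annihilates $I$ and equals
$\ev_y$ on $C(Y)$, with GNS representation $\rho$ and cyclic vector $\xi$. On the
closed span of $\rho(\lambda(K))\xi$, the algebra $C(Y)$ acts by $\ev_y$. The
representation of $K$ on this space is tempered, because $C_r^*(K)\subset C$. By
Proposition \ref{class}(i) it has almost $G_x$-invariant vectors. Lemma
\ref{xstate}(iv) and (iii) complete the proof.
\end{proof}

\begin{remark}
The irrational rotation algebras show that the condition in Corollary
\ref{central} is not necessary for an individual system. Also, Theorem
\ref{transfer}(i) does not extend to a bound by the cardinality of
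$\M(C_r^*(G))$. The group algebra of the dihedral group of order $10$ has four
maximal ideals, while its transitive action on two points has crossed product
$M_2(C^*(\ZZ_5))$, which has five. We have no description of $\LL$ purely in terms
of subgroups.
\end{remark}

\section{Examples}\label{exa}

The first two examples concern groups which are not C$^*$-simple. The third
concerns property (DP).

\subsection{}
Let $\Sym_\infty=\bigcup_n\Sym_n$ and $\Alt_\infty=\bigcup_n\Alt_n$. The ideals of
the group algebra of $\Sym_\infty$ were described by E.~Formanek and J.~Lawrence
\cite{FL}; we need only the following part. A Young diagram with $n^2$ boxes has
a row or a column of length at least $n$. By the branching rule, the restriction
to $\Sym_n$ of any representation of $\Sym_{n^2}$ contains the trivial or the
sign character.

Now $\Alt_{n^2+2}$ contains a copy of $\Sym_{n^2}$ whose even part is the standard
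$\Alt_{n^2}$. So every unitary representation of $\Alt_\infty$ has nonzero
$\Alt_n$-invariant vectors for all $n$, and $\Alt_\infty\in\LL$ by Proposition
\ref{class}(i). Thus \emph{every twisted action of the amenable group
$\Alt_\infty$ on a unital C$^*$-algebra has property} (MC). By Proposition
\ref{class}(ii), the same holds for $\Alt(\mathbb F_2)\rtimes\mathbb F_2$, where
$\Alt(\Omega)$ is the group of finitely supported even permutations of a set
$\Omega$.

Likewise, every unitary representation of $\Sym_\infty$ weakly contains the
trivial or the sign character, so Theorem \ref{transfer}(ii) applies with $Z=\CC$
and $\Lambda=\{1,\mathrm{sgn}\}$. For every twisted action of $\Sym_\infty$, at
most two maximal ideals lie over each $J\in\MI(A)$.

\subsection{}
If $G$ has trivial amenable radical, then $\varphi\mapsto\varphi\circ E$ is always
a bijection from the invariant tracial states of $A$ onto the tracial states of
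$C_r^*(\Sigma)$ \cite{BK}. The converse follows from the case $A=\CC$
\cite{BKKO}. Hence the correspondences for maximal ideals and for tracial states
both hold for all twisted actions of $G$ exactly when $G$ lies in $\LL$ and has
trivial amenable radical. We show that even this does not imply C$^*$-simplicity.

Let $F=\Alt_\infty$ act on $\Omega=F$ by left translation, and let
$F'=\Alt(\Omega)\rtimes F$, acting on $\Omega$. Each point stabilizer $F'_a$ has
the normal subgroup $\Alt(\Omega\setminus\{a\})$ with quotient $F$, so it is
amenable and lies in $\LL$. Let $\mathcal T$ be a regular tree with an edge
coloring that identifies the edges at each vertex with $\Omega$. Le Boudec's
group $G=G(F,F')$ consists of the automorphisms of $\mathcal T$ whose local
permutations lie in $F'$ at all vertices, and in $F$ at all but finitely many.
The following facts are in \cite[Theorem C, Proposition 3.1 and Section 5]{LB}.
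\begin{itemize}
\item $G$ is countable, has trivial amenable radical and is not C$^*$-simple.
\item The space of vertices and ends of $\mathcal T$ is a $G$-boundary, and thus
an equivariant image of $\partial_FG$.
\item The pointwise stabilizer of a half-tree $W$ is an increasing union of
subgroups $K_{n,W}$, where $K_{0,W}$ is trivial and, for suitable $a\in\Omega$
and half-trees $W_b$, there are exact sequences
\[
1\to\textstyle\bigoplus_{b\neq a}K_{n,W_b}\to K_{n+1,W}\to F'_a\to1.
\]
\end{itemize}
The pointwise stabilizer of an edge is the direct product of those of its two
half-trees. By Proposition \ref{class}(ii) it is an amenable group in $\LL$.

Since $G$ is countable, some end $\xi$ is fixed by no hyperbolic element. Then
every finite subset of $G_\xi$ fixes an edge pointwise. Consequently every
unitary representation of $G$ has almost $G_\xi$-invariant vectors. If
$x\in\partial_FG$ lies over $\xi$, then $G_x\subset G_\xi$, so $G\in\LL$ by
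Proposition \ref{class}(i).

\subsection{}
For $A=\CC$, Proposition \ref{DP} says that (DP) holds if and only if
$C_r^*(G,\sigma)$ is simple and has a unique tracial state. Simplicity alone
suffices if $\sigma=1$ \cite{BKKO} or if $G$ is FC-hypercentral \cite{BO1}. For
amenable $G$, uniqueness of the tracial state alone suffices
\cite[Theorem 2.1]{BO2}. We know of no earlier example in which simplicity fails
to suffice.

\begin{theorem}\label{traces}
There are a countable locally finite group $G$ and a $2$-cocycle
$\sigma:G\times G\to\{\pm1\}$ such that $C_r^*(G,\sigma)$ is simple and has more
than one tracial state. In particular, $(\CC,G,\mathrm{id},\sigma)$ is an exact
system without property {\rm(DP)} for which $J\mapsto\langle J\rangle$ is a
bijection from $\MI(\CC)$ onto $\M(C_r^*(G,\sigma))$.
\end{theorem}

\begin{proof}
We construct finite groups $\Gamma_1\subset\Gamma_2\subset\cdots$ with a common
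central involution $z$. Put $G_n=\Gamma_n/\langle z\rangle$, and call a
representation \emph{odd} if it sends $z$ to $-1$. We write $\mathrm{tr}$ for the
normalized matrix trace.

Start with $\Gamma_1=\langle s\rangle\times\langle z\rangle\cong\ZZ_2^2$. Given
$\Gamma_n$, let $P_n$ be the group of signed permutation matrices of even size
$m_n=2^{n+1}|G_n|$. Let $\rho_n:\Gamma_n\to G_n\to P_n$ be the regular permutation
representation of $G_n$ on the first $|G_n|$ coordinates, fixing the others. Set
\[
\Gamma_{n+1}=(\Gamma_n\times P_n)/\langle(z,-1)\rangle,
\]
and embed $\Gamma_n$ by $g\mapsto[g,\rho_n(g)]$. Since $\rho_n(z)=1$, this map is
injective and sends $z$ to the central involution $[z,1]=[e,-1]$.

Let $G=\bigcup_nG_n$, and let $\sigma$ be a normalized cocycle of the central
extension $\bigcup_n\Gamma_n\to G$. As $G$ is amenable, $D=C_r^*(G,\sigma)$ is
the inductive limit of the algebras $D_n=C^*(\Gamma_n)\frac{1-z}2$. The
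representations of $D_n$ are the odd representations of $\Gamma_n$.

\smallskip
\emph{Simplicity.} Let $\kappa$ be a representation of $P_n$ with
$\kappa(-1)=-1$. We claim that $\kappa(t)$ is not scalar for any permutation
matrix $t\neq1$. Otherwise, let $r_i$ be the sign change in coordinate $i$, and
suppose that $t$ moves $i$ to $j\neq i$. Then $r_jr_i=tr_it^{-1}r_i^{-1}$ lies in
$\ker\kappa$. By conjugation, so does every product $r_kr_l$. Since $m_n$ is
even, $-1=(r_1r_2)(r_3r_4)\cdots$ lies in $\ker\kappa$, a contradiction.

An irreducible odd representation of $\Gamma_{n+1}$ is an outer tensor product of
an irreducible odd representation $\pi$ of $\Gamma_n$ and a representation
$\kappa$ as above. Its restriction to $\Gamma_n$ is
$\pi\otimes(\kappa\circ\rho_n)$. By induction, an irreducible odd representation
$\Pi$ of $\Gamma_{n+k}$ restricts on $\Gamma_n$ to
\[
\pi\otimes\theta_1\otimes\cdots\otimes\theta_k,
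\]
where $\pi$ is odd and each $\theta_j$ is a representation of $G_n$ in which no
nontrivial element acts as a scalar.

Let $\theta_j'\subset\theta_j$ contain one copy of each irreducible constituent
of $\theta_j$. Then $\theta_j'(g)$ has the same set of eigenvalues as
$\theta_j(g)$, so it is not scalar for $g\neq e$. There are only finitely many
possibilities for $\theta'_j$. Hence $|\mathrm{tr}\,\theta_j'(g)|\leq c$ for all
$g\in G_n\setminus\{e\}$, with $c<1$ depending only on $n$. Put
$\Theta=\pi\otimes\theta_1'\otimes\cdots\otimes\theta_k'$. For every irreducible
odd representation $\pi'$ of $\Gamma_n$, separating the terms $g=e,z$ gives
\[
\Big|\sum_{g\in\Gamma_n}\mathrm{tr}\,\Theta(g)\,
\overline{\mathrm{tr}\,\pi'(g)}\Big|\ \geq\ 2-|\Gamma_n|\,c^k .
\]
For large $k$ the right side is positive, so every $\pi'$ occurs in every $\Pi$.
In other words, all irreducible representations of $D_{n+k}$ are faithful on
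$D_n$. If $I$ is a proper ideal of $D$, one of them kills $I\cap D_{n+k}$, whence
$I\cap D_n=\{0\}$. This holds for all $n$, so $I=\{0\}$.

\smallskip
\emph{A second tracial state.} Let $\pi_1$ be the odd character of $\Gamma_1$
with $\pi_1(s)=1$. Let $\pi_{n+1}$ be the outer tensor product of $\pi_n$ and the
defining representation of $P_n$. Then
\[
\mathrm{tr}\,\pi_{n+1}(s)=\prod_{j=1}^n\mathrm{tr}\,\rho_j(s)
=\prod_{j=1}^n(1-2^{-j-1})\geq\frac12 .
\]
The limit of the states $\mathrm{tr}\circ\pi_n$ along a free ultrafilter defines a
tracial state on $D$ whose value at $s$ is at least $\frac12$. The canonical
tracial state vanishes at $s$.
\end{proof}

\section{Proof of Theorem \ref{transfer}}\label{proof}

By Proposition \ref{general}, the maximal ideals of $C_r^*(\Sigma)$ containing
$J$ are the preimages of the maximal ideals of $C_r^*(\Sigma/J)$. The quotient
map commutes with each $\beta_\chi$. We may therefore assume that $J=\{0\}$, so
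that $\Sigma$ is minimal. Write $Z=C(Y)$. By Lemma \ref{center}, $Y$ is minimal,
and we fix $x$, $y=p(x)$ and $H=G_x$ as in Section 2.

Let $M_1,M_2\in\M(B)$. Both meet $A$ trivially. Extend $\ev_y$ to a state on $A$,
and extend this one state to each of the algebras $B/M_i\supset A$. Applying
Lemma \ref{contract}, we obtain $\varphi_1,\varphi_2\in S_y$ with
\begin{equation}\label{states}
\varphi_i(M_i)=0,\qquad\varphi_i=\varphi_i\circ E_H,\qquad
\varphi_1|_A=\varphi_2|_A .
\end{equation}

If $Z\rtimes_rG$ is simple, then $H=\{e\}$ by Lemma \ref{xstate}(ii). So
$\varphi_1$ annihilates the invariant ideal $\overline{E(M_1)}$ of $A$, which must
then be zero. As $E$ is faithful, $M_1=\{0\}$. This proves (iii).

Part (i) is the case $\Lambda=\{1\}$ of (ii). So assume that $\Lambda$ acts
transitively on $\M(Z\rtimes_rG)$. We must find $\chi\in\Lambda$ with
$M_2=\beta_\chi(M_1)$.

\subsection{}
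We first build a representation of $Z\rtimes_rG$ from $\varphi_1$ and
$\varphi_2$. Let $(\pi_i,\KK_i,\xi_i)$ be the GNS triple of $\varphi_i$, so that
$\pi_i(M_i)=0$. Put
\[
\KK=\KK_1\oplus\KK_2,\qquad\pi=\pi_1\oplus\pi_2,\qquad
N=\pi(A)'\subset\B(\KK).
\]
Conjugation by $\pi(\lambda(g))$ preserves $\pi(A)$, so it restricts to an
automorphism $\gamma_g$ of $N$. Since $\pi(\sigma(g,h))$ commutes with $N$, the
map $\gamma$ is an \emph{ordinary} action of $G$. The projections $p_i$ onto
$\KK_i$ lie in $N$ and are fixed by $\gamma$, and $\pi(Z)$ lies in the center of
$N$.

Let $q_i\in N$ be the projection onto $\overline{\pi(A)\xi_i}$, so $q_i\leq p_i$.
By the last condition in (\ref{states}), the formula
$w\pi(a)\xi_2=\pi(a)\xi_1$ defines a partial isometry $w\in N$ with $w^*w=q_2$ and
$ww^*=q_1$. By the second condition, $\varphi_1(a'\lambda(g)a)=0$ for $a,a'\in A$
and $g\notin H$. This means that
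\begin{equation}\label{orth}
\gamma_g(q_1)\,q_1=0\qquad(g\notin H).
\end{equation}

Let $(N,\HH,\JJ,P)$ be the standard form of $N$. From now on $N'$ is the commutant
in $\B(\HH)$, and $\omega_\eta$ is the vector functional on $N$ given by
$\eta\in\HH$. We use the following results of U.~Haagerup \cite{Haa}, valid for
every von Neumann algebra.
\begin{itemize}
\item $\JJ$ is an antiunitary involution which fixes the cone $P$ pointwise, and
$\JJ N\JJ=N'$.
\item Every normal state on $N$ is $\omega_\eta$ for a unique $\eta\in P$, and
\begin{equation}\label{PS}
\|\eta-\eta'\|^2\leq\|\omega_\eta-\omega_{\eta'}\|\qquad(\eta,\eta'\in P).
\end{equation}
\item There is a unitary representation $U$ of $G$ on $\HH$ with
$U_gnU_g^*=\gamma_g(n)$ for $n\in N$, $U_g\JJ=\JJ U_g$ and $U_gP=P$.
\end{itemize}
The closed subspace
\[
\HH_0=\{\zeta\in\HH\mid p_1\zeta=\zeta,\ \JJ p_2\JJ\zeta=\zeta\}
\]
is invariant under $U$ and under $\pi(Z)\subset N$, and $(\pi|_Z,U)$ is a
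covariant representation of the untwisted system $(Z,G)$ on it.

Let $\eta_0\in P$ represent the normal state
$n\mapsto\langle n\xi_2,\xi_2\rangle$, and set $\zeta_0=w\eta_0$. We have
$q_2\eta_0=\eta_0$, and hence $\JJ p_2\JJ\eta_0=\eta_0$. It follows that $\zeta_0$
is a unit vector in $\HH_0$ with $q_1\zeta_0=\zeta_0$. For $f\in Z$ the vector
$\pi(f)U_g\zeta_0$ lies in $\gamma_g(q_1)\HH$. By (\ref{orth}) it is orthogonal to
$\zeta_0$ when $g\notin H$. By $(*)$, the subrepresentation generated by
$\zeta_0$ extends to a representation $\rho$ of $Z\rtimes_rG$.

Let $M_0$ be a maximal ideal of $Z\rtimes_rG$ as in Lemma \ref{xstate}(i). By
transitivity there is $\chi\in\Lambda$ with $\beta_\chi(\ker\rho)\subset M_0$.
Lemma \ref{xstate}(iv), applied to $\rho\circ\beta_{\bar\chi}$, gives a net of unit
vectors $\zeta_l\in\HH_0$ such that, for all $h\in H$ and $f\in Z$,
\begin{equation}\label{almost}
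\|U_h\zeta_l-\chi(h)\zeta_l\|\to0,\qquad\|\pi(f)\zeta_l-f(y)\zeta_l\|\to0 .
\end{equation}

\subsection{}
We now turn these vectors into states on $B$. The use of the Powers--St\o rmer
inequality (\ref{PS}) for such a purpose follows a pattern from the work of
A.~Connes \cite{Con} and M.~Bekka \cite{Bek} on amenability.

\begin{lemma}\label{polar}
For each unit vector $\zeta\in\HH_0$ there are states $\theta_1,\theta_2$ on $B$
such that $\theta_i(M_i)=0$, $\theta_1(f)=\langle\pi(f)\zeta,\zeta\rangle$ for
$f\in Z$, and
\[
\big|\theta_2(a\lambda(g))-\overline{\chi(g)}\,\theta_1(a\lambda(g))\big|
\leq\|a\|\big(\delta_g+\sqrt{2\delta_g}\,\big)
\]
for all $a\in A$ and $g\in G$, where $\delta_g=\|U_g\zeta-\chi(g)\zeta\|$.
\end{lemma}

\begin{proof}
Choose $\eta\in P$ with $\omega_\eta=\omega_{\JJ\zeta}$. For $n\in N$ we have
\[
\|\JJ n\JJ\eta\|=\|n\eta\|=\|n\JJ\zeta\|=\|\JJ n\JJ\zeta\|.
\]
So the map $n'\eta\mapsto n'\zeta$, $n'\in N'$, extended by zero on
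$(N'\eta)^\perp$, is a partial isometry $v$ commuting with $N'$. Thus $v\in N$,
$v\eta=\zeta$ and $v^*v\eta=\eta$. From $p_1\zeta=\zeta$ we get $p_1v=v$, and from
$p_2\JJ\zeta=\JJ\zeta$ we get $\omega_\eta(p_2)=1$.

Regard $N$ again as an algebra on $\KK$, and extend $\omega_\eta$ to a state
$\Omega$ on $\B(\KK)$. Define
\[
\theta_1(b)=\Omega(v^*\pi(b)v),\qquad\theta_2(b)=\Omega(\pi(b))\qquad(b\in B).
\]
These are states, as $\Omega(v^*v)=1$. Since $\pi(M_i)p_i=0$, the relations
$p_1v=v$ and $\Omega(p_2)=1$ give $\theta_i(M_i)=0$. For $f\in Z$ the operator
$v^*\pi(f)v$ lies in $N$, so $\theta_1(f)=\langle\pi(f)\zeta,\zeta\rangle$.

Fix $g\in G$, put $k=g^{-1}$, and note that
$\|U_k\zeta-\chi(k)\zeta\|=\delta_g$. We have
$\omega_{U_k\eta}=\omega_{\JJ U_k\zeta}$ and
$\omega_\eta=\omega_{\JJ(\chi(k)\zeta)}$, so (\ref{PS}) yields
$\|U_k\eta-\eta\|^2\leq2\delta_g$. As $\gamma_k(v)U_k\eta=U_k\zeta$, the element
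$d=\gamma_k(v)-\chi(k)v$ of $N$ satisfies
\[
\|d\eta\|\leq\|\gamma_k(v)(\eta-U_k\eta)\|+\|U_k\zeta-\chi(k)\zeta\|
\leq\sqrt{2\delta_g}+\delta_g .
\]
Let $b=a\lambda(g)$. Since $v$ commutes with $\pi(a)$, we have
$v\pi(b)=\pi(b)\gamma_k(v)$. Since $v^*v$ is a projection with $\Omega(v^*v)=1$,
it follows that
\[
\theta_2(b)=\Omega(v^*v\,\pi(b))=\Omega(v^*\pi(b)\gamma_k(v)).
\]
By the Cauchy--Schwarz inequality,
\[
|\theta_2(b)-\chi(k)\theta_1(b)|=|\Omega(v^*\pi(b)\,d)|
\leq\|a\|\,\Omega(d^*d)^{1/2}=\|a\|\,\|d\eta\|,
\]
which is the required estimate.
\end{proof}

Apply Lemma \ref{polar} to each $\zeta_l$, and let $(\theta_1,\theta_2)$ be a
weak$^*$ cluster point of the resulting pairs of states. Then $\theta_i(M_i)=0$.
By (\ref{almost}) we have $\theta_1\in S_y$ and
\[
\theta_2=\theta_1\circ\beta_{\bar\chi}\quad\text{on }B_H .
\]
So $\theta_1\circ\beta_{\bar\chi}$ and $\theta_2$ both belong to $S_y$, agree on
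$B_H$, and annihilate $\beta_\chi(M_1)$ and $M_2$, respectively. Lemma
\ref{contract}(b),(d) now provides a single state annihilating both of these
maximal ideals. Their sum is therefore proper, and $M_2=\beta_\chi(M_1)$. This
completes the proof of Theorem \ref{transfer}.\qed

\end{document}
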